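\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} A degree inequality for independent sets of a fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  Gan, Loh, and Sudakov proved that for $t \geq 3$ and $\delta \leq n/2$,
  no $n$-vertex graph with minimum degree at least $\delta$ has more
  independent sets of size $t$ than $K_{\delta, n-\delta}$. We give a
  one-page proof of this theorem, including the cases of equality. It
  rests on a single inequality, which bounds the number of independent
  sets of size $t$ in terms of the degrees and is exact for complete
  bipartite graphs.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Write $i_t(G)$ for the number of $t$-element independent sets of a finite
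simple graph $G$. Much is known about how degree conditions limit these
numbers and their sum. The work of Kahn \cite{K01} and Zhao \cite{Z10}
bounds the sum for regular graphs. For $n$-vertex graphs with minimum
degree at least $\delta$, where $\delta \leq n/2$, Cutler and Radcliffe
\cite{CR14} showed that the sum is largest for $K_{\delta, n-\delta}$, as
Galvin \cite{G11} had predicted.

Engbers and Galvin \cite{EG14} conjectured that the same graph maximizes
each $i_t$ with $t \geq 3$. After partial results in
\cite{ACM12, AM13, EG14, LM13}, this was settled by Gan, Loh, and Sudakov
\cite{GLS15}. They handled $t = 3$ by deleting vertices and applying
Goodman's formula \cite{G59}, and reached larger $t$ through the
Kruskal--Katona theorem and an optimization over real variables.

\begin{THM}[Gan, Loh, and Sudakov] \label{thm:main}
  Let $t \geq 3$ and $0 \leq \delta \leq n/2$. If $G$ has $n$ vertices and
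  minimum degree at least $\delta$, then
  \[
    i_t(G) \leq i_t(K_{\delta, n-\delta})
    = \binom{n-\delta}{t} + \binom{\delta}{t} \,.
  \]
  For $t \leq \delta$, equality holds only when $G$ is
  $K_{\delta, n-\delta}$. For $\delta < t \leq n-\delta$, it holds exactly
  when $G$ has an independent set of size $n-\delta$.
\end{THM}

Chase \cite{C20} later found the maximum for $\delta > n/2$ as well, and
Chao and Dong \cite{CD22} simplified his argument to treat all $t \geq 3$
together. Theirs is the simplest earlier proof of the upper bound that we
know. Working in the complement, they compare two families of
$(t+1)$-tuples and count the degenerate tuples separately. They then
average to find a closed neighborhood which meets few cliques, and remove
that neighborhood in an induction. They do not discuss equality.

In this note we show that Theorem \ref{thm:main} needs less. The degree
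sequence carries enough information, so no special neighborhood has to be
found or removed. We use one inequality (Lemma \ref{lem:degree}), which is
exact for $K_{\delta, n-\delta}$, and compare the degrees of $G$ directly
with those of that graph. The comparison is strict, so the same argument
identifies the extremal graphs.

Two ideas are borrowed. Comparing counts inside each set of $t+1$ vertices
is due to Chase for $t = 3$ and to Chao and Dong in general, and Lemma
\ref{lem:degree} can also be deduced from the estimates in
\cite[Section 2]{CD22}. Deleting vertices until the degrees lie in a
symmetric interval comes from the case $t = 3$ in \cite{GLS15}. Our
contribution is to isolate the degree inequality and to observe that it
lets this case of \cite{GLS15} run for every $t$. The proof below uses no
outside results.

\section{Proof}

We write $d(v)$ for the degree of $v$, so that $v$ has $n-1-d(v)$
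non-neighbors, and we set $m = n - \delta$. A vertex of an independent set
has at least $\delta$ neighbors outside that set. Hence independent sets
have at most $m$ vertices, and the theorem is trivial for $t > m$. For the
same reason, an independent set $A$ of size $m$ is completely joined to the
other $\delta$ vertices, and then $i_t(G) = \binom{m}{t} + i_t(G-A)$. This
is at most $\binom{m}{t} + \binom{\delta}{t}$, with equality exactly when
$t > \delta$ or $G - A$ has no edges. Theorem \ref{thm:main} therefore
reduces to the following statement.

\begin{PROP} \label{prop:strict}
  Let $3 \leq t \leq m$ and $0 \leq \delta \leq m$. If $G$ has
  $n = m + \delta$ vertices, minimum degree at least $\delta$, and no
  independent set of size $m$, then
  $i_t(G) < \binom{m}{t} + \binom{\delta}{t}$.
\end{PROP}

The main step is a bound which holds with no assumption on the degrees.
For $0 \leq d \leq n-1$, put
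\[
  g(d) = \binom{d}{t} + \binom{n-1-d}{t} \,.
\]

\begin{LEMMA} \label{lem:degree}
  For $t \geq 3$, every $n$-vertex graph $G$ satisfies
  \begin{equation} \label{eq:degree}
    (n-t) \, i_t(G) \leq \sum_{v} g(d(v)) \,,
  \end{equation}
  with equality if $G$ is complete bipartite.
\end{LEMMA}

\begin{proof}
  For a set $S$ of $t+1$ vertices, let $a(S)$ count the $v \in S$ for which
  $S - v$ is independent, and let $h(S)$ count the $v \in S$ which are
  adjacent to all or none of $S - v$. The left side of \eqref{eq:degree}
  is $\sum_S a(S)$, since each independent $t$-set lies in $n-t$ sets $S$.
  The right side is $\sum_S h(S)$, since $v$ is counted once for each
  $t$-set of its neighbors and once for each $t$-set of its non-neighbors.
  In a complete bipartite graph, both conditions on $v$ say that $S - v$
  lies in one part, so the two sides are equal.

  It remains to show that $a(S) \leq h(S)$ in any graph. We may assume that
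  $S - u$ is independent for some $u \in S$, so every edge inside $S$
  contains $u$. If there is no such edge, then $a(S) = h(S) = t+1$. If
  there is one, then $a(S) = 2 \leq t-1 = h(S)$. If there are more, then
  $a(S) = 1 \leq h(S)$, because either $u$ is adjacent to all of $S - u$,
  or it has a non-neighbor in $S$, which is then isolated in $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
  Fix $m$ and $t$, and induct on $\delta$. If $\delta = 0$, then $G$ has
  $m$ vertices and at least one edge, so $i_t(G) < \binom{m}{t}$. Now let
  $\delta \geq 1$. A vertex $v$ of degree at least $m$ has at most
  $\delta - 1$ non-neighbors, and $G - v$ satisfies the hypotheses with
  $\delta - 1$ in place of $\delta$. So if such a vertex exists, then
  \[
    i_t(G) \leq i_t(G-v) + \binom{\delta-1}{t-1}
    < \binom{m}{t} + \binom{\delta-1}{t} + \binom{\delta-1}{t-1}
    = \binom{m}{t} + \binom{\delta}{t} \,.
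  \]

  Otherwise all degrees lie between $\delta$ and $m-1$, and in particular
  $\delta < m$. The differences
  $g(d+1) - g(d) = \binom{d}{t-1} - \binom{n-2-d}{t-1}$ are nondecreasing,
  so $g$ is convex. Since $g(\delta) = g(m-1)$, every vertex has
  $g(d(v)) \leq g(\delta)$. Moreover,
  $g(m) - g(\delta) = \binom{m-1}{t-1} - \binom{\delta-1}{t-1} > 0$,
  because $\delta < m$ and $3 \leq t \leq m$. Applying Lemma
  \ref{lem:degree} to $G$ and to $K_{\delta, m}$ gives
  \[
    (n-t) \, i_t(G) \leq n \, g(\delta)
    < m \, g(\delta) + \delta \, g(m)
    = (n-t) \, i_t(K_{\delta, m}) \,,
  \]
  and we finish by dividing by $n - t > 0$.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

Lemma \ref{lem:degree} may be viewed as an extension of Goodman's formula.
For $t \geq 3$, a set of $t+1$ vertices cannot contain both a clique and an
independent set of size $t$, as these would share two vertices. Since
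$h(S)$ is unchanged by complementation, the same proof gives
\[
  (n-t) \bigl( i_t(G) + i_t(\overline{G}) \bigr) \leq \sum_v g(d(v)) \,.
\]
When $t = 3$, the right side is $n-3$ times
$\binom{n}{3} - \frac{1}{2} \sum_v d(v)(n-1-d(v))$, which is Goodman's
expression for $i_3(G) + i_3(\overline{G})$. The inequality $2 \leq t-1$ in
the proof of the lemma is the one step that fails for $t = 2$. The theorem
fails there too, since two disjoint edges have more independent pairs than
$K_{1,3}$.

Our simplification concerns the range $\delta \leq n/2$ of Theorem
\ref{thm:main}. For $\delta > n/2$, the extremal construction of
\cite{CD22, C20} is a complete multipartite graph with at least three
parts, and \eqref{eq:degree} is in general strict for it. In that range the
proof of Chao and Dong remains the simplest one we know.

\begin{thebibliography}{99}

\bibitem{ACM12}
J. Alexander, J. Cutler, and T. Mink, Independent sets in graphs with given
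minimum degree, \emph{Electron. J. Combin.} \textbf{19}(3) (2012), \#P37.

\bibitem{AM13}
J. Alexander and T. Mink, A new method for enumerating independent sets of
a fixed size in general graphs, arXiv:1308.3242.

\bibitem{CD22}
T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture,
\emph{Electron. J. Combin.} \textbf{29}(3) (2022), \#P3.59.

\bibitem{C20}
Z. Chase, The maximum number of triangles in a graph of given maximum
degree, \emph{Adv. Comb.} (2020), Paper No. 10.

\bibitem{CR14}
J. Cutler and A. J. Radcliffe, The maximum number of complete subgraphs in
a graph with given maximum degree, \emph{J. Combin. Theory Ser. B}
\textbf{104} (2014), 60--71.

\bibitem{EG14}
J. Engbers and D. Galvin, Counting independent sets of a fixed size in
graphs with a given minimum degree, \emph{J. Graph Theory} \textbf{76}
(2014), 149--168.

\bibitem{G11}
D. Galvin, Two problems on independent sets in graphs, \emph{Discrete
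Math.} \textbf{311} (2011), 2105--2112.

\bibitem{GLS15}
W. Gan, P.-S. Loh, and B. Sudakov, Maximizing the number of independent
sets of a fixed size, \emph{Combin. Probab. Comput.} \textbf{24} (2015),
521--527.

\bibitem{G59}
A. W. Goodman, On sets of acquaintances and strangers at any party,
\emph{Amer. Math. Monthly} \textbf{66} (1959), 778--783.

\bibitem{K01}
J. Kahn, An entropy approach to the hard-core model on bipartite graphs,
\emph{Combin. Probab. Comput.} \textbf{10} (2001), 219--237.

\bibitem{LM13}
H.-F. Law and C. McDiarmid, On independent sets in graphs with given
minimum degree, \emph{Combin. Probab. Comput.} \textbf{22} (2013),
874--884.

\bibitem{Z10}
Y. Zhao, The number of independent sets in a regular graph, \emph{Combin.
Probab. Comput.} \textbf{19} (2010), 315--320.

\end{thebibliography}

\end{document}
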